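\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]
\newcommand{\cc}{\mathfrak c}
\newcommand{\F}{\mathcal F}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title[Free sequences and cardinality]{Free sequences and the inequalities of Arhangel'ski\u\i\ and Hajnal--Juh\'asz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove from the Proper Forcing Axiom that, in a regular space $X$ without uncountable free sequences, every cover by $G_\kappa$-sets has a subcover of size at most $\kappa^\omega$. In particular $|X|\le\psi(X)^\omega$. No covering property and no bound on the tightness is assumed. A partition version of the theorem contains the countable regular cases of Arhangel'ski\u\i's Theorem and of both Hajnal--Juh\'asz inequalities, as well as the PFA cardinality bounds of Todor\v cevi\'c and Balogh for regular spaces. Under $\diamondsuit$ the conclusion fails even for first countable spaces. So, for regular spaces, the countable case of a problem of Juh\'asz and Spadaro is independent of ZFC, provided that PFA is consistent.
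\end{abstract}
\maketitle

\section{Introduction}

Much of the theory of cardinal functions grew out of the following three inequalities (see the survey \cite{H}).

\begin{theorem}[Arhangel'ski\u\i\ \cite{A}, \v Sapirovski\u\i]\label{AS}
Every Hausdorff space satisfies $|X|\le 2^{L(X)t(X)\psi(X)}$.
\end{theorem}

\begin{theorem}[Hajnal--Juh\'asz \cite{HJ}]\label{HJthm}
Every Hausdorff space satisfies $|X|\le 2^{c(X)\chi(X)}$ and $|X|\le 2^{s(X)\psi(X)}$.
\end{theorem}

As usual, $L$, $t$, $\psi$, $\chi$, $c$ and $s$ stand for Lindel\"of degree, tightness, pseudocharacter, character, cellularity and spread.

Bella and Spadaro \cite{BS} unified the bounds $2^{L(X)\chi(X)}$ and $2^{c(X)\chi(X)}$ by means of a new covering invariant. They obtained their inequality from a bound for the \emph{$G_\kappa$-modification}, or rather a variant of it. The $G_\kappa$-modification $X_\kappa$ is the topology generated by the intersections of at most $\kappa$ open subsets of $X$; we write $X_\delta$ when $\kappa=\omega$. Their argument needs points of small character, so it reaches neither the full Theorem \ref{AS} nor the inequality for the spread.

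For these two results there is a classical candidate for a common root. A sequence $\langle x_\alpha:\alpha<\lambda\rangle$ in $X$ is \emph{free} if
$$\overline{\{x_\beta:\beta<\alpha\}}\cap\overline{\{x_\beta:\beta\ge\alpha\}}=\emptyset\quad\text{for all }\alpha<\lambda,$$
and $F(X)$ is the supremum of the cardinalities of the free sequences in $X$. Both $F(X)\le L(X)t(X)$ and $F(X)\le s(X)$ hold. Juh\'asz improved Theorem \ref{AS} to $|X|\le 2^{L(X)F(X)\psi(X)}$ (see \cite{S}). The problem of removing $L(X)$ from this bound, possibly at the price of replacing $\psi$ by $\chi$, is due to Juh\'asz and Spadaro (see \cite{S} and \cite{JSS} for the background). Its basic case reads as follows.

\begin{question}\label{mainq}
Let $X$ be a regular space with no uncountable free sequence. Suppose that its points are $G_\delta$, or even that it is first countable. Is $|X|\le\cc$?
\end{question}

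Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS} proved in ZFC that such a space has at most $2^\cc$ points. With points $G_\delta$, regularity is indispensable. Indeed, in \cite{JSSS} a locally countable Hausdorff space of size $2^\cc$ is constructed in ZFC in which any two infinite closed sets meet, and such a space has no uncountable free sequence.

Two well-known consequences of the Proper Forcing Axiom (PFA) bound the size of special spaces with $F(X)=\omega$. Todor\v cevi\'c \cite{T} showed that Hausdorff spaces of countable spread have size at most $\cc$. Balogh \cite{B} showed that compact Hausdorff spaces of countable tightness are sequential, so that the separable ones have size at most $\cc$. To our knowledge, no model was known in which Question \ref{mainq} has a positive answer, even for first countable spaces.

We show that PFA gives a positive answer. In order to capture cellularity as well, we work with the following weakening of $F(X)=\omega$.

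\begin{definition}
A space $X$ is \emph{tame} if there is a map $h:[X]^2\to\omega$ which is not constant on the pairs from any uncountable free sequence of $X$.
\end{definition}

\begin{theorem}[PFA]\label{main}
If $X$ is a tame regular space, then $L(X_\kappa)\le\kappa^\omega$ for every infinite cardinal $\kappa$. In particular, $|X|\le\psi(X)^\omega$.
\end{theorem}

For regular spaces, Theorem \ref{main} contains the countable cases of all three inequalities above and the two PFA cardinality bounds just quoted. It also contains the bound $L(X_\delta)\le\cc$ for Lindel\"of spaces of countable tightness, due to Pytkeev \cite{P} and to Carlson, Porter and Ridderbos \cite{CPR}. Some axiom beyond ZFC is needed.

\begin{theorem}[$\diamondsuit$]\label{example}
There is a first countable zero-dimensional Hausdorff space of cardinality $2^\cc$ with no uncountable free sequence.
\end{theorem}

Hence both versions of Question \ref{mainq} are independent of ZFC, provided that PFA is consistent. Theorem \ref{example} is a variation on a construction of Fedorchuk \cite{F}. We recall a consistent counterexample being attributed to Dow, but have not been able to check the reference. We claim no priority for Theorem \ref{example}, and include it to make the independence proof self-contained.

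The forcing behind Theorem \ref{main} is a standard one. It uses Todor\v cevi\'c's side conditions \cite{T2}, as in the proofs of Balogh's theorem (see \cite{D}). Those proofs obtain a suitable filter from countable compactness. The new point here is that a point outside a countably closed elementary submodel supplies such a filter with no compactness at all. This bounds the cardinality in terms of the weight. We then pass from weight to pseudocharacter by means of a continuous image of weight at most $\cc$.

Regular spaces are assumed to be $T_1$, and all cardinal functions take infinite values. Background on elementary submodels and proper forcing can be found in \cite{D} and \cite{T2}.

\section{The Lindel\"of degree of the $G_\kappa$-modification}

We begin with the elementary properties of tame spaces. A set is \emph{strongly discrete} if its points have pairwise disjoint neighbourhoods.

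\begin{proposition}\label{facts}\
\begin{enumerate}
\item If $F(X)=\omega$, then $X$ is tame. This applies to spaces of countable spread, and to countably tight spaces in which every set of size $\omega_1$ has a complete accumulation point.
\item A first countable Hausdorff space with no uncountable strongly discrete free sequence is tame. This applies to first countable ccc Hausdorff spaces.
\item Closed subspaces and continuous images of tame spaces are tame.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Any $h$ will do when $F(X)=\omega$. Free sequences are discrete. A complete accumulation point of a free sequence of length $\omega_1$ would lie in the closure of every tail, and by countable tightness also in the closure of an initial segment.

(2) Fix a decreasing local base $\{B_n(x):n<\omega\}$ at each point. Let $h(\{x,y\})$ be the least $n$ with $B_n(x)\cap B_n(y)=\emptyset$. A set on whose pairs $h$ is constant is strongly discrete.

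(3) A free sequence in a closed subspace is free in the whole space. Let $f:X\to Y$ be a continuous surjection, and let $h$ witness that $X$ is tame. Choose any right inverse $g$ of $f$. It carries free sequences of $Y$ to free sequences of $X$. So $\{y,y'\}\mapsto h(\{g(y),g(y')\})$ witnesses that $Y$ is tame.
\end{proof}

By a \emph{closed model} we mean an elementary submodel $M$ of $H(\theta)$, for a sufficiently large regular $\theta$, which contains all its countable subsets. Any infinite subset of $H(\theta)$ of size $\mu$ is included in a closed model of size $\mu^\omega$. Since $\mathcal P(\omega)\subseteq M$, every element of $M$ of size at most $\cc$ is a subset of $M$. When we write $X\in M$, the topology of $X$ is included.

All filters are proper. If $\F$ is a filter on $T$, a subset of $T$ is \emph{positive} if it meets every member of $\F$. The next three lemmas are theorems of ZFC.

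\begin{lemma}\label{reflect}
Let $h$ witness that $X$ is tame, let $M$ be a closed model with $X,h\in M$, and let $p\in X\setminus M$. There are $T\subseteq X\cap M$ and $n<\omega$ with the following properties.
\begin{enumerate}
\item The sets $S\cap T$, where $p\in S\in M$, generate a countably complete filter $\F$ on $T$.
\item For every $x\in T$, the set $S_x=\{y\in T\setminus\{x\}:h(\{x,y\})=n\}$ belongs to $\F$.
\item Every positive $P\subseteq T$ has a countable subset $A$ such that $\overline A$ meets every closed set $C\in M$ with $p\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T_n=\{x\in X\cap M:h(\{x,p\})=n\}$. Suppose that for every $n$ some set $R_n\in M$ contains $p$ and misses $T_n$. Then $X\cap\bigcap_nR_n$ is a non-empty member of $M$ with no element in $M$, which is impossible. So there is an $n$ such that $T=T_n$ meets every $S\in M$ containing $p$. These sets $S$ are closed under countable intersections, and (1) follows.

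For $x\in T$, the set $\{y\in X\setminus\{x\}:h(\{x,y\})=n\}$ belongs to $M$ and contains $p$. This gives (2).

Suppose that (3) fails for $P$. We choose points $x_\alpha\in P$ for $\alpha<\omega_1$. At stage $\alpha$, take a closed set $C_\alpha\in M$ which contains $p$ and misses $\overline{\{x_\beta:\beta<\alpha\}}$. Since $P$ is positive, we can pick
$$x_\alpha\in P\cap\bigcap_{\beta\le\alpha}C_\beta\cap\bigcap_{\beta<\alpha}S_{x_\beta}.$$
The tail $\{x_\beta:\beta\ge\alpha\}$ lies in $C_\alpha$, so the sequence is free. All its pairs have colour $n$, contrary to the choice of $h$.
\end{proof}

For spaces with $F(X)=\omega$, the following lemma is in \cite{JSS}.

\begin{lemma}\label{lind}
If $X$ is tame and regular, then $L(X)\le\cc$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be an open cover. Take a closed model $M$ of size $\cc$ containing $X$, $\mathcal U$ and a witness $h$ of tameness. Suppose that some point $p$ is not covered by $\mathcal U\cap M$. Then $p\notin M$. Let $A$ be given by Lemma \ref{reflect}(3) for $P=T$, and note that $A\in M$.

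The separable regular space $\overline A$ has weight at most $\cc$. So it is covered by some $\mathcal V\subseteq\mathcal U$ with $|\mathcal V|\le\cc$ and $\mathcal V\in M$. As $\mathcal V\subseteq M$, the closed set $X\setminus\bigcup\mathcal V\in M$ contains $p$. It misses $\overline A$, a contradiction.
\end{proof}

We also need a factorization lemma of a familiar kind.

\begin{lemma}\label{factor}
Let $X$ be regular with $L(X)\le\cc$, and let $Z\subseteq X$ have size at most $\cc$. There is a continuous map from $X$ onto a regular space of weight at most $\cc$ which is one-to-one on $Z$.
\end{lemma}

\begin{proof}
Call an open set \emph{good} if it is the union of at most $\cc$ closed sets. Finite intersections of good sets are good.

If $C$ is closed and $O\supseteq C$ is open, there is a good $W$ with $C\subseteq W\subseteq O$. To see this, put $\mathcal C_0=\{C\}$. Given a family $\mathcal C_n$ of at most $\cc$ closed subsets of $O$, cover each of its members by at most $\cc$ open sets whose closures lie in $O$. Let $\mathcal C_{n+1}$ consist of these closures. Then $W=\bigcup_n\bigcup\mathcal C_n$ is as required.

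In particular the good sets form a base. Since $L(X)\le\cc$, each good $W$ is therefore the union of at most $\cc$ good sets $U$ with $\overline U\subseteq W$. For each such $U$ there is a good $W'$ with $X\setminus W\subseteq W'\subseteq X\setminus\overline U$. Closing off in $\omega$ steps, we get a family $\mathcal B$ of at most $\cc$ good sets, containing $X$ and closed under finite intersections, such that:
\begin{itemize}
\item for distinct $z,z'\in Z$, some member of $\mathcal B$ contains $z$ but not $z'$;
\item if $x\in W\in\mathcal B$, there are disjoint $U,W'\in\mathcal B$ with $x\in U$ and $X\setminus W\subseteq W'$.
\end{itemize}
Give $X$ the coarser topology with base $\mathcal B$, and identify points which have the same neighbourhoods in it. The resulting space is regular by the second condition. The quotient map is one-to-one on $Z$ by the first.
\end{proof}

The next lemma is the only place where PFA is applied directly.

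\begin{lemma}[PFA]\label{forcing}
Let $X$ be regular, let $T\subseteq X$, and let $\F$ be a countably complete filter on $T$ such that:
\begin{enumerate}
\item[(a)] every $y\in T$ has an open neighbourhood $V$ with $T\setminus V\in\F$;
\item[(b)] every positive $P\subseteq T$ has a countable subset $A$ with $\overline A\cap T\in\F$.
\end{enumerate}
Let $S_y\in\F$ for each $y\in T$. Then $X$ has a free sequence $\langle x_\alpha:\alpha<\omega_1\rangle$ of points of $T$ such that $x_\beta\in S_{x_\alpha}$ whenever $\alpha<\beta$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the family of open sets $U$ for which there is an open set $U^*\supseteq\overline U$ with $T\setminus U^*\in\F$. Fix such a $U^*$ for each $U\in\mathcal U$. The family $\mathcal U$ is closed under finite unions. It covers $T$, by (a) and regularity.

Fix a large regular $\theta$. Let $\mathcal N$ be the set of countable $N\prec H(\theta)$ containing $X$, $T$, $\F$ and the maps $U\mapsto U^*$ and $y\mapsto S_y$. For $N\in\mathcal N$ put $F_N=\bigcap(\F\cap N)$, a member of $\F$. For every $P\in N$ with $P\subseteq T$ we have:
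\begin{enumerate}
\item[(i)] if $P$ meets $F_N$, then $P$ is positive;
\item[(ii)] if $P$ is positive, then $F_N\subseteq\overline{P\cap N}$.
\end{enumerate}
Indeed, if $P$ is not positive, then $T\setminus P\in\F\cap N$. If $P$ is positive, the set $A$ in (b) can be taken in $N$. Then $A\subseteq P\cap N$ and $\overline A\cap T\in\F\cap N$.

A \emph{node} is a triple $(N,y,U)$ with $N\in\mathcal N$, $U\in\mathcal U$ and $y\in F_N\cap U$. Let $\mathbb P$ consist of the finite sets of nodes which can be listed as $\nu_i=(N_i,y_i,U_i)$, $i<m$, so that
$$\nu_i\in N_j\quad\text{and}\quad y_i\in U_j\qquad\text{whenever }i<j<m.$$
Order $\mathbb P$ by reverse inclusion. If $q\in\mathbb P$ and $q\in N\in\mathcal N$, then $q$ extends to a condition with a node $(N,y,U)$. Just take any $y\in F_N$ and any $U\in\mathcal U$ containing $y$ and the finitely many points of $q$.

\medskip
\noindent{\bf Claim.} $\mathbb P$ is proper.

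\begin{proof}[Proof of the Claim]
Let $N^+$ be a countable elementary submodel of a much larger $H(\theta')$, containing $\mathbb P$, $H(\theta)$ and the parameters above. Then $N=N^+\cap H(\theta)$ belongs to $\mathcal N$. Every condition in $N^+$ lies in $N$, and so extends to a condition having a node with model $N$. We show that such conditions are $N^+$-generic. It suffices to take a dense set $E\in N^+$ and a condition $q\in E$ having a node with model $N$, and to find $q'\in E\cap N^+$ compatible with $q$.

List $q$ as $\nu_i=(N_i,y_i,U_i)$, $i<m$, with $N_k=N$. Let $R_m$ be the set of all sequences $(y'_k,\dots,y'_{m-1})$ for which some condition in $E$ is listed as
$$\nu_0,\dots,\nu_{k-1},\ (N'_k,y'_k,U'_k),\dots,(N'_{m-1},y'_{m-1},U'_{m-1}).$$
Then $R_m\in N^+\cap H(\theta)=N$. For $j=m-1,\dots,k$, let $R_j$ be the set of $\sigma\in T^{j-k}$ for which
$$P_\sigma=\{y\in T:\sigma^\frown y\in R_{j+1}\}$$
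is positive. All the sets $R_j$ belong to $N$.

We check by downward induction that $(y_k,\dots,y_{j-1})\in R_j$. For $j=m$ this is witnessed by $q$. Let $k\le j<m$ and $\sigma=(y_k,\dots,y_{j-1})$. Since $\sigma\in N_j$ and $R_{j+1}\in N\subseteq N_j$, we have $P_\sigma\in N_j$. By the inductive hypothesis, $P_\sigma$ contains the point $y_j\in F_{N_j}$. So $P_\sigma$ is positive by (i), that is, $\sigma\in R_j$. In particular, the empty sequence belongs to $R_k$.

The set $O=\bigcap_{k\le j<m}U_j$ is an open neighbourhood of $y_k$, and $y_k\in F_N$. If $j<m$ and $\sigma\in R_j\cap N$, then $P_\sigma$ is a positive member of $N$. So $P_\sigma\cap N\cap O\ne\emptyset$ by (ii). Starting from the empty sequence, we thus find $(y'_k,\dots,y'_{m-1})\in R_m$ with all terms in $N\cap O$.

By elementarity, this is witnessed by some $q'\in E\cap N^+$. For every $j\ge k$, the nodes of $q'$ belong to $N_j$, and the points $y'_k,\dots,y'_{m-1}$ belong to $U_j$. Hence $q\cup q'$ is a condition, listed with the nodes of $q'$ first and $\nu_k,\dots,\nu_{m-1}$ last.
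\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

For each $\xi<\omega_1$, the conditions having a node whose model contains $\xi$ form a dense set. By PFA, some filter on $\mathbb P$ meets all these sets. Any two nodes in the union of this filter belong to a common condition. So the union can be listed as $(N_\alpha,y_\alpha,U_\alpha)$, $\alpha<\omega_1$, in increasing order of $N_\alpha\cap\omega_1$.

Let $\alpha<\beta$. Then $y_\alpha\in U_\beta$. Moreover $T\setminus U_\alpha^*$ and $S_{y_\alpha}$ belong to $\F\cap N_\beta$, so $y_\beta\notin U^*_\alpha$ and $y_\beta\in S_{y_\alpha}$. Put $x_\alpha=y_{\alpha+1}$. For every $\alpha$ we have
$$\overline{\{x_\beta:\beta<\alpha\}}\subseteq\overline{U_\alpha}\subseteq U^*_\alpha
\quad\text{and}\quad
\overline{\{x_\beta:\beta\ge\alpha\}}\subseteq X\setminus U^*_\alpha,$$
so this sequence is as required.
\end{proof}

We can now bound the cardinality in terms of the weight.

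\begin{theorem}[PFA]\label{weight}
If $X$ is tame and regular, then $|X|\le w(X)^\omega$.
\end{theorem}

\begin{proof}
Let $h$ witness that $X$ is tame, and let $\mathcal B$ be a base of size at most $w(X)$. Take a closed model $M$ of size $w(X)^\omega$ with $X,h\in M$ and $\mathcal B\subseteq M$. Suppose that there is a point $p\in X\setminus M$. Let $T$, $n$, $\F$ and the sets $S_x$ be as in Lemma \ref{reflect}. We verify the hypotheses of Lemma \ref{forcing}.

Given $y\in T$, choose $W\in\mathcal B$ with $p\in W$ and $y\notin\overline W$. Then $W\cap T\in\F$, so $V=X\setminus\overline W$ witnesses (a).

Given a positive $P\subseteq T$, take $A\subseteq P$ as in Lemma \ref{reflect}(3). We have $p\in\overline A$. Otherwise some $W\in\mathcal B$ would contain $p$ and satisfy $\overline W\cap\overline A=\emptyset$, although $\overline W\in M$. Now $A$ is a countable subset of $M$, so $\overline A\in M$. Since $\overline A$ contains $p$, we get $\overline A\cap T\in\F$. This is (b).

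Lemma \ref{forcing} yields an uncountable free sequence all of whose pairs have colour $n$, a contradiction. Hence $X\subseteq M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal G$ be a cover of $X$ by $G_\kappa$-sets. Take a closed model $M$ of size $\kappa^\omega$ with $\kappa+1\subseteq M$, containing $X$, $\mathcal G$ and a witness of tameness. We show that $\mathcal G\cap M$ covers $X$.

Suppose that $p$ is not covered. Then $p\notin M$. By Lemma \ref{reflect}(3) there is a countable $A\subseteq X\cap M$ such that
\begin{equation}\label{meet}
\overline A\text{ meets every closed set }C\in M\text{ with }p\in C.
\end{equation}
The subspace $\overline A$ is tame and has weight at most $\cc$. So $|\overline A|\le\cc$ by Theorem \ref{weight}. As $\overline A\in M$, it follows that $\overline A\subseteq M$.

By Lemmas \ref{lind} and \ref{factor} and elementarity, $M$ contains a continuous map $f$ from $X$ onto a regular space $Y$ of weight at most $\cc$, such that $f$ is one-to-one on $\overline A$. The space $Y$ is tame by Proposition \ref{facts}(3). A second application of Theorem \ref{weight} gives $|Y|\le\cc$. Therefore $f(p)\in M$, and the closed set $E=f^{-1}(f(p))$ belongs to $M$.

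By \eqref{meet} and the choice of $f$, the set $E\cap\overline A$ consists of a single point $x$. Since $x\in M$, there is $G\in\mathcal G\cap M$ with $x\in G$. Write $G=\bigcap_{\xi<\kappa}O_\xi$, where the sequence of open sets $O_\xi$ belongs to $M$. As $p\notin G$, there is $\xi<\kappa$ with $p\notin O_\xi$. Then $E\setminus O_\xi$ is a closed set in $M$ which contains $p$ and misses $\overline A$. This contradicts \eqref{meet}.

Thus $L(X_\kappa)\le\kappa^\omega$. For $\kappa=\psi(X)$ the space $X_\kappa$ is discrete, whence $|X|\le\psi(X)^\omega$.
\end{proof}

The first corollary gives the positive answer to Question \ref{mainq}.

\begin{corollary}[PFA]\label{size}
A regular space $X$ has cardinality at most $\cc$ in each of the following cases:
\begin{enumerate}
\item $F(X)=\omega$ and $\psi(X)\le\cc$;
\item $F(X)=\omega$ and $X$ is separable;
\item $X$ is first countable and has no uncountable strongly discrete free sequence.
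\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} and Proposition \ref{facts}. In case (2), note that $\psi(X)\le w(X)\le\cc$.
\end{proof}

Case (1) includes regular Lindel\"of spaces of countable tightness with points $G_\delta$. It also includes all regular spaces of countable spread, because $\psi(X)\le 2^{s(X)}$ holds in ZFC. Case (3) includes first countable regular spaces which are Lindel\"of, ccc or of countable spread.

\medskip
\noindent{\bf Remark.} Corollary \ref{size} applies to spaces covered by none of these classical hypotheses. Van Douwen \cite{vD} constructed a locally countable, locally compact refinement $\Lambda$ of the real line in which two sets have intersecting closures whenever their Euclidean closures have uncountable intersection. Every $\omega_1$-sequence of reals has an initial segment that is dense in it for the Euclidean topology, so $F(\Lambda)=\omega$. Let $X$ be the sum of $\Lambda$ and the Alexandroff duplicate of $[0,1]$. Then $X$ is regular and first countable, $F(X)=\omega$, and $L(X)=c(X)=s(X)=\cc$.
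\medskip

Next, the cardinality bound that follows from Balogh's theorem extends from compact to Lindel\"of spaces, and beyond.

\begin{corollary}[PFA]
Let $X$ be a regular space of countable tightness in which every set of size $\omega_1$ has a complete accumulation point; for instance, let $X$ be Lindel\"of. Then $|X|\le d(X)^\omega$ and $|X|\le\psi(X)^\omega$.
\end{corollary}

\begin{proof}
We have $F(X)=\omega$, which gives the second inequality. By countable tightness, $X$ is the union of the closures of the countable subsets of any dense set. Each of these closures has size at most $\cc$ by Corollary \ref{size}(2).
\end{proof}

Bella and Spadaro \cite{BS2} proved in ZFC that a regular space with $F(X)=\omega$ satisfies $t(X_\delta)\le\cc$, and that $F(X_\delta)\le\cc$ if the space is also Lindel\"of. Under PFA the last assumption can be dropped. Under $\diamondsuit$ it cannot, by Theorem \ref{example}.

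\begin{corollary}[PFA]
If $X$ is regular and $F(X)=\omega$, then $F(X_\delta)\le\cc$.
\end{corollary}

\begin{proof}
Use $F(X_\delta)\le L(X_\delta)\,t(X_\delta)$, Theorem \ref{main} and the bound on $t(X_\delta)$ just quoted.
\end{proof}

\section{A first countable counterexample under $\diamondsuit$}

We follow Fedorchuk's construction \cite{F} of a large hereditarily separable compact space. The difference is that one new point at each step is never split again, and so keeps countable character.

\begin{proof}[Proof of Theorem \ref{example}]
By $\diamondsuit$, fix countable sets $A_\alpha\subseteq 3^\alpha$, for $\omega\le\alpha<\omega_1$, with the following property. For every sequence $\langle y_\xi:\xi<\omega_1\rangle$ in $3^{\omega_1}$, the equality $A_\alpha=\{y_\xi\rest\alpha:\xi<\alpha\}$ holds for stationarily many $\alpha$. By CH, list $3^{<\omega_1}$ as $\{s_\beta:\omega\le\beta<\omega_1\}$, with each element repeated uncountably often.

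We define closed sets $Z_\beta\subseteq 3^\beta$ for $\omega\le\beta\le\omega_1$, each of which projects onto the earlier ones. Put $Z_\omega=3^\omega$, and take inverse limits at limit stages. To pass from $\beta$ to $\beta+1$, we shall choose a point $z_\beta\in Z_\beta$ and a partition of $Z_\beta\setminus\{z_\beta\}$ into open sets $P_0,P_1,P_2$, and put
$$Z_{\beta+1}=\bigcup_{i<3}(P_i\cup\{z_\beta\})\times\{i\}.$$
Thus $z_\beta$ has three extensions, and every other point has one.

We call $z_\beta{}^\frown2$ \emph{frozen}. A point is \emph{live} if it neither equals nor extends a frozen point. A live point has live extensions at all later levels: append $0$ whenever there is a choice. We let $z_\beta$ be a live point of $Z_\beta$, extending $s_\beta$ if possible.

For $\alpha\le\beta$ and $a\in Z_\alpha$, write $[a]_\beta=\{z\in Z_\beta:z\rest\alpha=a\}$. The partitions will be chosen to maintain the following, for all countable $\alpha$ with $\omega\le\alpha\le\beta$.
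\begin{itemize}
\item[$(*)$] If $z\in Z_\beta$ and $z\rest\alpha$ is an accumulation point of $A_\alpha\cap Z_\alpha$, then every neighbourhood of $z$ contains $[a]_\beta$ for infinitely many $a\in A_\alpha\cap Z_\alpha$.
\end{itemize}
This is trivial for $\alpha=\beta$. It passes to limit stages, because every basic open set comes from an earlier level.

At a successor step, list as $\alpha_0,\alpha_1,\dots$ the countably many $\alpha\le\beta$, if any, for which $z_\beta\rest\alpha$ is an accumulation point of $A_\alpha\cap Z_\alpha$. The space $Z_\beta$ is metrizable. Using $(*)$, choose a clopen local base $Z_\beta=O_0\supseteq O_1\supseteq\cdots$ at $z_\beta$ such that, for each listed $\alpha_m$ with $m\le n$, the set $O_n\setminus O_{n+1}$ contains $[a]_\beta$ for some $a\in A_{\alpha_m}\cap Z_{\alpha_m}$. This is possible because the sets $[a]_\beta$, $a\in Z_{\alpha_m}$, are closed and at most one of them contains $z_\beta$. Let $P_i$ be the union of the sets $O_n\setminus O_{n+1}$ with $n\equiv i\pmod 3$.

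Then $(*)$ holds at the three extensions of $z_\beta$. Every other point of $Z_{\beta+1}$ has a local base consisting of preimages of open subsets of $Z_\beta$, so $(*)$ holds there too.

Put $Z=Z_{\omega_1}$, and let $K$ be the set of points of $Z$ that extend a frozen point. A frozen point has only one extension in $Z$. So each point of $K$ is a $G_\delta$ in the compact space $Z$, and has countable character there.

Every live point of countable length is extended by some $z_\beta$, and $z_\beta$ has two live immediate extensions and a frozen one. This has two consequences. First, $|Z|=2^{\omega_1}=2^\cc$. Second, every point of every $Z_\alpha$, $\alpha<\omega_1$, has an extension in $K$.

\medskip
\noindent{\bf Claim.} Let $\langle y_\xi:\xi<\omega_1\rangle$ be a one-to-one sequence in $Z$. There is $\alpha<\omega_1$ such that, for every $\xi\ge\alpha$, the set $[y_\xi\rest\alpha]_{\omega_1}$ is contained in the closure in $Z$ of $\{y_\eta:\eta<\alpha\}$.

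\begin{proof}[Proof of the Claim]
Take a countable elementary submodel $N$ containing the sequence, such that $\alpha=N\cap\omega_1$ satisfies $A_\alpha=\{y_\eta\rest\alpha:\eta<\alpha\}$. By elementarity, the restrictions $y_\eta\rest\alpha$, $\eta<\alpha$, are distinct.

Let $\xi\ge\alpha$, and let $O$ be a basic neighbourhood of $y_\xi$ in $3^{\omega_1}$ determined by coordinates below $\alpha$. Then $O\in N$ and $\xi\notin N$. So $O$ contains uncountably many terms of the sequence, and hence infinitely many $y_\eta$ with $\eta<\alpha$. Thus $y_\xi\rest\alpha$ is an accumulation point of $A_\alpha$.

By $(*)$, every neighbourhood of a point of $[y_\xi\rest\alpha]_{\omega_1}$ contains $[y_\eta\rest\alpha]_{\omega_1}$ for some $\eta<\alpha$. In particular it contains $y_\eta$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Let $X$ be obtained from $Z$ by making the points of $Z\setminus K$ isolated. Then $X$ is first countable, zero-dimensional and Hausdorff, and $|X|=2^\cc$.

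Consider a one-to-one sequence $\langle y_\xi:\xi<\omega_1\rangle$ in $X$, and take $\alpha$ as in the Claim. In $Z$, the tail $\{y_\xi:\xi\ge\alpha\}$ lies in the closure of $\{y_\eta:\eta<\alpha\}$. Now apply the Claim to this tail. It shows that the closure of the tail in $Z$ contains a set of the form $[a]_{\omega_1}$ with $a$ of countable length, and hence a point $k\in K$. The neighbourhoods of $k$ in $Z$ form a local base in $X$. So, in $X$, the point $k$ lies in the closures of both the initial segment and the tail. The sequence is therefore not free.
\end{proof}

\section{Open Questions}

The example of \cite{JSSS} shows that regularity cannot be dropped from Corollary \ref{size}(1). It leaves open the first countable case.

\begin{question}
Is there, in ZFC, a first countable Hausdorff space of size greater than $\cc$ with no uncountable free sequence?
\end{question}

Our two results decide Question \ref{mainq} under PFA and under $\diamondsuit$. We do not know what happens under CH alone, nor whether large cardinals are needed.

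\begin{question}
Is a positive answer to Question \ref{mainq} consistent with CH? Does its consistency follow from that of ZFC?
\end{question}

Lastly, Lemma \ref{forcing} produces free sequences of length $\omega_1$ only. So Theorem \ref{main} proves the inequality below just for spaces with $F(X)=\omega$.

\begin{question}
Is it consistent that $|X|\le 2^{F(X)\psi(X)}$ for every regular space $X$?
\end{question}

\end{document}
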